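# Exact Vacuum Energy in Resummed Quantum Gravity: the Cosmological Constant for an Arbitrary Spectrum and Constraints on General SUSY GUT's

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward's estimate of the cosmological constant in resummed quantum gravity rests on a leading-logarithm value of one vacuum integral, and its implications for supersymmetry have been examined only in one benchmark model. We give an exact positive representation of the integral, valid for all masses, and a closed approximation with a proven relative error below $3\times10^{-4}$ for every Standard Model particle. The published Standard Model sum increases by 8%. With Ward's condition for the end of the Planck era, the estimate exists for a given spectrum if and only if $0<\lambda_*<12/5$, and then equals $3M_{Pl}^2/[10\pi t_0^2(1-5\lambda_*/12)]$. We derive a necessary condition for $\lambda_*>0$ that holds for any supersymmetric gauge group and matter content. For the MSSM, up to a contribution from other sectors which we bound, $\lambda_*<0$ whenever the geometric mean scalar mass $\bar m$ lies between $10^3$ and $10^{14}$ GeV, the gauginos and higgsinos lie below $10\,\bar m$, and the gravitino lies below $10^3\,\bar m$. Minimal non-supersymmetric GUT's also give $\lambda_*<0$. These sign results do not use the assumed late-time dilution of the vacuum energy, which we find to conflict with nucleosynthesis.

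## 1. Introduction

Weinberg's proposal [1] that gravity is governed by an ultraviolet fixed point has been studied mainly with the functional renormalization group [2]. Bonanno and Reuter [3,4] built on it a cosmology of the Planck era, in which a positive fixed-point value $\lambda_*$ of the dimensionless cosmological constant drives inflation.

Ward [5] approached the fixed point by extending Yennie–Frautschi–Suura resummation to gravity. In the resulting scheme, resummed quantum gravity (RQG), $\lambda_*$ is a sum over the particle spectrum. Combining this sum with the Planck scale cosmology, he obtained $\rho_\Lambda\simeq(2.4\ {\rm meV})^4$ for the present vacuum energy [6,7]. He later argued that an uncertainty-principle condition on the end of the Planck era reduces the uncertainty from a factor $10^4$ to a factor ${\cal O}(10)$ [8]. The same formula is still in use [9,10].

Two things limit this result. First, each particle is included only to leading logarithm, without an error bound, and this approximation is poorest for the heavy particles of a grand unified theory (GUT). Second, the effect of unseen particles is known only for a benchmark spectrum in the supersymmetric (susy) SO(10) model of Ref. [11]. That spectrum gives $\rho_\Lambda<0$. Refs. [6,7] propose two remedies and leave general models open.

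Here we remove both limitations. Related restrictions on the spectrum have been drawn from Pauli's sum rules [12,13] and from the existence of a fixed point of the functional renormalization group [14]. Those involve powers of the masses or numbers of fields, whereas the RQG sum weights each state by a slowly varying function of its mass. Our results are consequences of the RQG formulas of Section 2. We take those formulas as the definition of the model and do not attempt to justify them.

The paper is organized as follows. Section 2 collects the ingredients of the estimate. In Section 3 we evaluate the vacuum integral. In Section 4 we obtain the estimate of $\Lambda$ for an arbitrary spectrum and discuss its limitations. Section 5 contains the constraints on GUT's and our summary.

## 2. Recapitulation of Planck Scale Cosmology and the RQG Formulas

For a flat universe with pressure $p=\omega\rho$ and Hubble rate $H=\dot a/a$, the improved Einstein equations are [4]

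$$H^2=\frac{\Lambda}{3}+\frac{8\pi G\rho}{3},\qquad \dot H=-\frac32(1+\omega)\Big(H^2-\frac{\Lambda}{3}\Big),\tag{1}$$

with $G$ and $\Lambda$ evaluated at a time-dependent scale $k$. For radiation they give $\ddot a/a=\frac23\Lambda-H^2$, so Planck scale inflation needs $\Lambda>0$.

Write $M\equiv M_{Pl}=G_N^{-1/2}=1.2209\times10^{19}$ GeV. In RQG a real scalar of mass $m$ contributes the vacuum energy density [7]

$$-\int\frac{d^4k}{(2\pi)^4}\,\frac{k_0^2}{k^2+m^2}\exp\Big[-\frac{k^2}{\pi M^2}\ln\Big(1+\frac{k^2}{m^2}\Big)\Big]=-\frac{M^4}{64}J(\epsilon),\tag{2}$$

where $k$ is Euclidean. Averaging over angles and setting $k^2=\pi M^2u$, we have

$$J(\epsilon)=\int_0^\infty\frac{u^2\,du}{u+\epsilon}\Big(1+\frac u\epsilon\Big)^{-u},\qquad \epsilon=\frac{m^2}{\pi M^2}.\tag{3}$$

Every bosonic state contributes (2), and every fermionic state contributes its negative. With $f(m)\equiv J(m^2/\pi M^2)$, the spectrum therefore enters through

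$$S=\sum_{\rm fermions}n_jf(m_j)-\sum_{\rm bosons}n_jf(m_j),\tag{4}$$

where $n_j$ counts states. Refs. [6–10] use $J\simeq1/\ln^2(1/\epsilon)$.

The running couplings are [7,8]

$$G(k)=\frac{G_N}{1+k^2/(g_*M^2)},\qquad \Lambda(k)=\frac{\pi S}{8G(k)}=\lambda_*(k^2+g_*M^2),\tag{5}$$

$$g_*=\frac{360\pi}{c_{2,eff}},\qquad \lambda_*=\frac{c_{2,eff}\,S}{2880}.\tag{6}$$

The coefficient $c_{2,eff}$ is a sum of positive terms, equal to $2.56\times10^4$ in the Standard Model (SM). Hence $\lambda_*$ and $\Lambda(k)$ have the sign of $S$.

After a transition time $t_{tr}=1/k_{tr}$, the vacuum energy is assumed, following Ref. [15], to dilute like the dominant matter component. This gives

$$\rho_\Lambda(t)=\frac{\Lambda(k_{tr})}{8\pi G(k_{tr})}\,\frac{t_{tr}^2}{t^2}.\tag{7}$$

Refs. [6,7] take $t_{tr}=25/M$. Ref. [8] determines it instead from the Einstein–Heisenberg condition

$$k_{tr}^2=\tfrac5{12}\,\Lambda(k_{tr}).\tag{8}$$

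## 3. $\lambda_*$ in Resummed Quantum Gravity – An Exact Evaluation

Our first result is that, for all $\epsilon>0$,

$$J(\epsilon)=\int_0^\infty\big(1-e^{-\epsilon y}\big)\,\sigma(y)\,dy,\qquad \sigma(y)>0.\tag{9}$$

The weight is $\sigma=-d\phi/dy$, where, in terms of a parameter $x>0$,

$$y=x\ell,\qquad \phi=\frac{x(1+x)(2+x)\,\ell}{D^3},\qquad \ell=\ln(1+x),\qquad D=(1+x)\ell+x.\tag{10}$$

Thus $J$ is a Bernstein function [16] of the squared mass.

To see this, put $u=\epsilon x$ in (3). Since $dy/dx=D/(1+x)$,

$$J=\epsilon^2\int_0^\infty\frac{x^2}{D}\,e^{-\epsilon y}\,dy .$$

The ratio $x^2/D$ vanishes at $y=0$. Using $dD/dx=\ell+2$, one finds that its $y$-derivative is $\phi$. An integration by parts therefore gives $J=\epsilon\int_0^\infty\phi\,e^{-\epsilon y}dy$. Now $\phi\sim1/(4\sqrt y)$ as $y\to0$, and $\phi\to0$ as $y\to\infty$. A second integration by parts, with antiderivative $1-e^{-\epsilon y}$, has no boundary terms and gives (9).

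It remains to show that $\phi$ decreases. The identity $(1+x)(\ell+2)=D+2+x$ gives

$$(1+x)\frac{d\ln\phi}{dx}=\frac1x-\frac1{2+x}+\frac1\ell-\frac{3(2+x)}{D}.\tag{11}$$

Because $\ell<x$, the first three terms sum to less than $2/\ell$. Because $\ell\ge2x/(2+x)$, we have $D\le(2+\frac32x)\ell<\frac32(2+x)\ell$, so that $3(2+x)/D>2/\ell$. The right side of (11) is therefore negative. QED.

It follows from (9) that $J(0)=0$ and that $J$ is strictly increasing and concave. In particular $J(\epsilon)/\epsilon$ decreases, which implies

$$|J(\epsilon')-J(\epsilon)|\le\frac{|\epsilon'-\epsilon|}{\epsilon}\,J(\epsilon).\tag{12}$$

Ref. [7] observes that heavier particles contribute more when $m\ll M$ and when $m\gg M$. Eq. (9) proves this for all masses.

Our second result gives the value of $J$. Let $\psi_3=\Gamma'(3)/\Gamma(3)=0.92278$, and define $w=w(m)>0$ by

$$w+\ln w=\ln\frac1\epsilon+\psi_3=89.9649-2\ln\frac{m}{\rm GeV}.\tag{13}$$

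Equivalently, $w$ is the Lambert function of $e^{\psi_3}/\epsilon$. Then, for all masses,

$$e^{-\epsilon(1+w)}\le w^2J(\epsilon)\le1+\Big(\pi^2-\frac{15}2\Big)\frac{e^{1/w}}{2w^2}.\tag{14}$$

For the proof, put $u=v/w$ in (3). By (13), $\ln(u/\epsilon)=w+\ln v-\psi_3$, so that

$$w^2J=\big\langle e^{-X/w-Y}\big\rangle,\qquad X=v(\ln v-\psi_3),\qquad Y=(1+u)\ln\Big(1+\frac\epsilon u\Big).$$

The brackets denote the average with the normalized weight $ve^{-v}dv$. Derivatives of the gamma function give

$$\langle X\rangle=0,\qquad \langle X^2\rangle=\pi^2-\tfrac{15}2,\qquad \langle1/v\rangle=1 .$$

Since $0\le Y\le\epsilon(1+w/v)$, Jensen's inequality gives the lower bound. For the upper bound, drop $Y$ and note that $X\ge-e^{\psi_3-1}>-1$. Taylor's theorem then gives

$$e^{-X/w}\le1-\frac Xw+\frac{X^2}{2w^2}\,e^{1/w},$$

and averaging gives the upper bound. QED.

For $m\le10^{18}$ GeV we have $w>5$. As $\epsilon(1+w)=(1+1/w)e^{\psi_3-w}$, Eq. (14) then implies

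$$|w^2f(m)-1|\le\frac{3}{2w^2}.\tag{15}$$

The leading logarithm should thus be replaced by $w$. The exact integral exceeds its leading-logarithm value by 9% for the top quark, and by 24% at the gravitino mass $2.3\times10^{15}$ GeV considered in Ref. [7].

Table 1 gives the SM sum. For ease of comparison we keep the masses of Ref. [7], including its infrared mass for the massless bosons. The same inputs with $w$ replaced by $\ln(1/\epsilon)$ reproduce its value $9.19\times10^{-3}$.

**Table 1.** SM contributions to $S$.

| Particle | $m$ (GeV) | $n$ | $w$ | $\pm10^3\,n/w^2$ |
|---|---|---|---|---|
| $t$ | 174 | 12 | 75.33 | 2.115 |
| $b$ | 4.5 | 12 | 82.54 | 1.761 |
| $c$ | 1.3 | 12 | 85.00 | 1.661 |
| $s$ | 0.17 | 12 | 89.02 | 1.514 |
| $d$ | $8.9\times10^{-3}$ | 12 | 94.86 | 1.334 |
| $u$ | $5.1\times10^{-3}$ | 12 | 95.96 | 1.303 |
| $\tau$ | 1.78 | 4 | 84.38 | 0.562 |
| $\mu$ | 0.106 | 4 | 89.95 | 0.494 |
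| $e$ | $5.1\times10^{-4}$ | 4 | 100.52 | 0.396 |
| three Dirac $\nu$ | $3\times10^{-9}$ | 12 | 124.39 | 0.776 |
| $W^\pm$ | 80.4 | 6 | 76.85 | −1.016 |
| $Z$ | 91.19 | 3 | 76.60 | −0.511 |
| Higgs | 126 | 1 | 75.96 | −0.173 |
| photon, gluons, graviton | $4.4\times10^{-42}$ | 20 | 274.81 | −0.265 |

By (15), each $n/w^2$ has relative error below $2.7\times10^{-4}$. We obtain

$$S_{SM}=(9.951\pm0.004)\times10^{-3},\qquad \lambda_*\simeq0.088.\tag{16}$$

The quoted error bounds the evaluation of the integrals at these masses. The earlier value of $\lambda_*$ was $0.0817$.

Below we count right-handed neutrinos as new particles. The remaining 90 fermionic and 30 bosonic states give $S_0=(9.563\pm0.004)\times10^{-3}$. If we discard the last row of Table 1, we get a bound that holds for any choice of infrared mass:

$$S_0<9.84\times10^{-3}.\tag{17}$$

Lowering a fermion mass, for example to a realistic neutrino mass, only decreases $S_0$.

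## 4. An Estimate of $\Lambda$ for an Arbitrary Spectrum

Ref. [8] solves (8) for the SM alone. For a general spectrum, inserting (5) in (8) gives

$$k_{tr}^2\big(1-\tfrac5{12}\lambda_*\big)=\tfrac5{12}\lambda_*g_*M^2 .$$

This has a positive solution if and only if

$$0<\lambda_*<\tfrac{12}5.\tag{18}$$

In that case $\Lambda(k_{tr})\,t_{tr}^2=12/5$ and $G(k_{tr})=G_N(1-\frac5{12}\lambda_*)$. Eq. (7) then gives, at the present age $t_0=13.7\times10^9$ yr,

$$\rho_\Lambda(t_0)=\frac{3M^2}{10\pi t_0^2}\,\frac1{1-\frac5{12}\lambda_*}=\frac{(2.397\ {\rm meV})^4}{1-\frac5{12}\lambda_*}.\tag{19}$$

For the SM, (16) gives $t_{tr}\simeq24.3/M$ and $\rho_\Lambda(t_0)\simeq(2.42\ {\rm meV})^4$.

Eq. (19) settles how undiscovered particles affect the estimate. Every spectrum with $0<\lambda_*\le\frac12$ gives a value between $(2.39\ {\rm meV})^4$ and $(2.55\ {\rm meV})^4$. A spectrum with $S\le0$ has neither Planck scale inflation nor a solution of (8). Agreement with observation therefore tests little about the spectrum beyond the sign of $S$, and there is no need to tune new masses to recover the SM value of $S$.

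Two limitations remain. The first is the number $5/12$ in (8). Replacing it by $b$ gives $\rho_\Lambda(t_0)=M^2/[8\pi b\,t_0^2(1-b\lambda_*)]$. The factor ${\cal O}(10)$ of Ref. [8] is an uncertainty in $b$, and we have not reduced it.

The second is the dilution law (7). With $G=G_N$ after the transition, it reads $\Lambda=c/t^2$, and (19) gives $c>12/5$. In the radiation era, Eq. (1) becomes, for $h=Ht$,

$$t\dot h=h-2h^2+\tfrac23c .$$

Every expanding solution approaches $h=\frac14\big(1+\sqrt{1+16c/3}\,\big)$. There

$$\Omega_\Lambda=\frac{c}{3h^2}=1-\frac1{2h}>0.57 .$$

Nucleosynthesis requires $\Omega_\Lambda<0.13$ for a vacuum energy that decays into radiation in this way [17,18]. That bound means $c<0.13$, or $\rho_\Lambda(t_0)<(1.2\ {\rm meV})^4$. Ref. [6] finds a negligible effect on nucleosynthesis after rescaling the time coordinate, whereas our $t$ is throughout the proper time in which $t_0$ is measured. We conclude that (7), with the normalization (19), cannot hold at all times. The requirement $S>0$ already follows from inflation in the Planck era and is unaffected.

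## 5. Constraints on SUSY GUT's

We begin with a result for any gauge group and matter content. Consider a susy theory, so that the total numbers of bosonic and fermionic states are equal. Let $\nu(m)$ be the number of bosonic states lighter than $m$, minus the number of fermionic states lighter than $m$. If no new boson is lighter than some $m_0\ge200$ GeV, then

$$S=\int_0^\infty\nu\,df\ \le\ S_0-60f(m_0)+\int_{m_0}^\infty\nu\,df\ <\ -8\times10^{-4}+\int_{m_0}^\infty\nu\,df .\tag{20}$$

To show this, write $f(m_j)=\int_0^{m_j}df$ in (4). The coefficient of $df(m)$ is the excess of fermionic over bosonic states heavier than $m$. This equals $\nu(m)$, because the totals agree. Below $m_0$, new particles can only lower $\nu$. Since $df>0$ by (9), that part of the integral is at most its SM value, which is $(30-90)f(m_0)+S_0$. Finally, $w(200\ {\rm GeV})=75.05$ gives $60f(m_0)>1.064\times10^{-2}$, and we use (17). QED.

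In the SM, $\nu=-60$ above the top quark, and supersymmetry brings $\nu$ back to zero at high mass. Eq. (20) shows that *a positive cosmological constant requires $\nu$ to overshoot zero*. If $\nu\le n$ on an interval $[m_1,m_2]$ above $m_0$, and $\nu\le0$ elsewhere above $m_0$, then $S>0$ requires

$$n\,[f(m_2)-f(m_1)]>60f(m_0)-S_0 .$$

The remedies of Ref. [7], a very heavy gravitino or extra families with light scalars, both produce such an overshoot. By (20), every remedy that adds no boson below 200 GeV must do so.

We next treat theories containing the minimal supersymmetric standard model (MSSM) [19]. We divide the new states into four groups:

- the 94 scalar states (90 sfermion and 4 Higgs states), each lighter than $10^{16}$ GeV, with geometric mean mass $\bar m$;
- the 32 gaugino and higgsino states, with largest mass $m_\chi$;
- the 4 gravitino states, with mass $m_{3/2}$;
- all other fields, whose total contribution to $S$ we call $\Delta$.

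With $\bar w=w(\bar m)$, we have, for arbitrary splittings and mixings,

$$S\le S_0+32f(m_\chi)+4f(m_{3/2})-\frac{94\,(1-4\times10^{-6})}{\bar w^2}+\Delta .\tag{21}$$

The fermion terms follow from the monotonicity of $f$. For each scalar, the lower bound in (14) gives $f\ge(1-4\times10^{-6})w^{-2}$. By (13),

$$\frac{d\,w^{-2}}{d\ln m}=\frac4{w^2(1+w)},$$

which increases with $m$. Hence $w^{-2}$ is convex in $\ln m$, and Jensen's inequality bounds its sum over the scalars from below by $94/\bar w^2$. QED.

For degenerate scalars and degenerate gauginos and higgsinos, (21) is an equality to the accuracy of (15). It is thus essentially the best bound in these variables.

Our main constraint follows from (21). If

$$10^3\ {\rm GeV}\le\bar m\le10^{14}\ {\rm GeV},\qquad m_\chi\le10\,\bar m,\qquad m_{3/2}\le10^3\,\bar m,\tag{22}$$

then

$$S<\Delta-\frac{0.47}{\bar w^2}<\Delta-9\times10^{-5}.\tag{23}$$

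For the proof, note that (22) gives $22.38\le\bar w\le71.88$. For $R>1$, Eq. (13) gives $w(R\bar m)>\bar w-2\ln R$. By (15), $f(m)\le g(w(m))$, where $g(w)=w^{-2}+\frac32w^{-4}$ is decreasing. Together with (17) and (21), this yields

$$\bar w^2(S-\Delta)\le F(\bar w)-93.999,$$

$$F(w)=9.84\times10^{-3}\,w^2+32\,w^2g(w-4.606)+4\,w^2g(w-13.816).$$

For $w>a>0$, the functions $w/(w-a)$ and $w/(w-a)^2$ are positive and convex, and so are their squares. Hence $F$ is convex and attains its maximum at an endpoint of the interval. The endpoint values are

$$F(22.38)\simeq4.93+50.98+27.88<83.8,$$

$$F(71.88)\simeq50.841+36.544+6.133<93.52 .$$

This proves (23). QED.

If $m_\chi\le3\bar m$, we may replace $4.606$ by $2.198$, and then $F(73.25)<93$. In that case (23) holds down to $\bar m=500$ GeV. This range includes the benchmark of Ref. [7], for which $\bar m\simeq0.85$ TeV. The ratios in (22) accommodate the usual gravity-, gauge- and anomaly-mediated spectra, as well as split supersymmetry.

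The exact properties of $J$ also control $\Delta$, sector by sector.

(i) A sector contributes $\Delta\le0$ if each of its fermionic states can be paired with a distinct bosonic state that is at least as heavy. This follows from the monotonicity of $f$. It applies to unpaired bosons such as the sgoldstinos. It also applies to chiral multiplets with a positive semidefinite soft scalar mass matrix, since adding such a matrix cannot lower any ordered eigenvalue [20]. Extra matter of this kind only makes $S$ more negative.

(ii) Suppose that a sector of massive supermultiplets has $N$ states, with supersymmetric masses below $10^{18}$ GeV. Suppose also that susy breaking changes each squared mass by a fraction at most $\eta$. The unshifted terms cancel, and $f(10^{18}\ {\rm GeV})<0.04$ by (15). Eq. (12) therefore gives

$$|\Delta|\le0.04\,N\eta .\tag{24}$$

For $N\le10^4$ and $\eta\le10^{-7}$ this is less than half the margin in (23). Such values of $\eta$ are typical of GUT multiplets above $10^{13}$ GeV with soft terms below $10^6$ GeV. The choice of group and of heavy representations then cannot change the sign of $S$.

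(iii) Chiral multiplets split only by holomorphic mass terms contribute $\Delta\ge0$. In the supersymmetric mass basis these terms are off-diagonal, so the diagonal entries of the scalar mass-squared matrix equal the squared fermion masses. These entries are averages of the eigenvalues with doubly stochastic weights [20], and the concavity of $J$ gives the claim. A strongly split messenger or hidden sector is therefore a possible exception. A weakly split one is covered by (24).

Consequently, *a susy GUT that satisfies (22), and whose other sectors contribute $\Delta\le9\times10^{-5}$, has $\lambda_*<0$ in RQG.* This includes every such model whose other sectors are of type (i), or of type (ii) with total $N\eta\le10^{-3}$.

Eq. (21) also determines how heavy the gravitino must be to avoid this conclusion. Take $m_\chi\le\bar m$ and $\Delta\le0$, with the inputs of Table 1, so that $S_0<9.57\times10^{-3}$. Then $S>0$ requires

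$$4f(m_{3/2})>\frac{93.999}{\bar w^2}-32\,g(\bar w)-9.57\times10^{-3},$$

and (15) gives the bounds in Table 2.

**Table 2.** Gravitino masses necessary for $\lambda_*>0$.

| $\bar m$ (GeV) | $10^3$ | $10^4$ | $10^6$ | $10^{10}$ | $10^{14}$ |
|---|---|---|---|---|---|
| $\bar w$ | 71.87 | 67.33 | 58.27 | 40.22 | 22.38 |
| $m_{3/2}$ must exceed (GeV) | $8\times10^{9}$ | $9\times10^{11}$ | $1.5\times10^{14}$ | $2.5\times10^{16}$ | $6\times10^{17}$ |

These bounds are sharp to within 30%. By (14), a spectrum with all 126 scalar, gaugino and higgsino states at $\bar m$, with $\Delta=0$, and with a gravitino 1.3 times heavier than the entry, has $S>0$.

Abandoning supersymmetry does not restore the sign in minimal models. Consider a GUT containing the twelve heavy gauge bosons of SU(5), which have 36 states, with masses at least $M_X\ge10^{15}$ GeV. Suppose it has $n_F$ new fermionic states, none heavier than $M_X$. All other new bosons lower $S$. Moreover, $w(10^{15}\ {\rm GeV})=18.00$ gives $f(M_X)>3.08\times10^{-3}$. Hence

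$$S\le S_0-(36-n_F)f(M_X)<-2\times10^{-3}\qquad\text{for }n_F\le32 .\tag{25}$$

This covers SU(5) with its usual fermions ($n_F=0$) and SO(10) with three right-handed neutrinos below $M_X$ ($n_F=6$), for any scalar sector.

In summary, the RQG vacuum integral is an increasing, concave function of the squared mass, equal to $1/w^2$ within the bounds (14). This gives the vacuum sum for any spectrum with a controlled error, and the estimate of $\Lambda$ takes the closed form (19). Its magnitude still depends on a transition condition and on a dilution law that needs revision. Its sign depends on neither, and it is negative for the broad classes of unified models in (22)–(25). The discovery of such a spectrum would be incompatible with RQG as a basis for Planck scale inflation.
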